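\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ANNS}{\mathsf{ANNS}^{\gamma}_{d,n}}
\newcommand{\LPM}{\mathsf{LPM}^{\Sigma}_{m,n}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{A short proof of the lower bound for approximate nearest neighbor
search with limited adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider randomized approximate nearest neighbor search in the Hamming
cube $\{0,1\}^d$, when the data structure has polynomial size and is read in
$k$ rounds of parallel cell-probes. Liu, Pan and Yin showed that
$\Omega(\frac1k(\log d)^{1/k})$ cell-probes are necessary. We give a short,
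self-contained proof of their theorem. Its core is one induction on a
protocol tree, against an explicit input distribution, which keeps track of
the entropy missing from the query. The proof needs no message compression,
no message switching, no minimax theorem, and no parameters that vary from
round to round. The $\Omega(\frac{\log\log d}{\log\log\log d})$ lower bound
of Chakrabarti and Regev for fully adaptive algorithms is a special case.
\end{abstract}

\section{Introduction}

In nearest neighbor search, a database of $n$ points in $\{0,1\}^d$ is stored
so that a database point close to any given query can be found quickly. The
cell-probe model~\cite{Yao} measures the cost of a query by the number of
memory cells that it reads. If the algorithm is randomized and may
approximate the smallest distance within a constant factor, then dimension
reduction gives tables of polynomial size and very fast
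queries~\cite{IM,KOR}. Following a deterministic lower bound by Chakrabarti,
Chazelle, Gum and Lvov~\cite{CCGL}, the optimal number of probes was
determined by Chakrabarti and Regev.

\begin{theorem}[Chakrabarti and Regev~\cite{CR}]\label{thm:CR}
For $(\log n)^{1.01}\le d\le 2^{\sqrt{\log n}}$ and tables of polynomial
size, $\Theta\big(\frac{\log\log d}{\log\log\log d}\big)$ cell-probes are
necessary and sufficient for randomized approximate nearest neighbor search
in $\{0,1\}^d$.
\end{theorem}

In this theorem each probe may depend on all earlier ones. Liu, Pan and
Yin~\cite{LPY} asked what happens when the probes must be issued in $k$
parallel batches, called rounds. They gave an algorithm with
$O(k(\log d)^{1/k})$ probes, and a better one for large $k$. Their main
theorem is a lower bound, which matches the first algorithm for every
constant $k$.

\paragraph{Our results.}
We give a simpler proof of this lower bound.

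\begin{theorem}[Liu, Pan and Yin~{\cite[Theorem 4]{LPY}}]\label{thm:informal}
For $(\log n)^{1.01}\le d\le 2^{\sqrt{\log n}}$ and tables of polynomial
size, randomized approximate nearest neighbor search in $\{0,1\}^d$ with $k$
rounds requires $\Omega\big(\frac1k(\log d)^{1/k}\big)$ cell-probes.
\end{theorem}

The precise statement, Theorem~\ref{thm:main}, has the same dependence on the
approximation ratio as in~\cite{LPY}. It allows public coins, and it lets the
algorithm decide adaptively how to divide its probes among the rounds. The
assumption $k\le\frac{\log\log d}{2\log\log\log d}$ of~\cite{LPY} is not
needed. In particular, a fully adaptive algorithm with $t$ probes has $k=t$
rounds, so $t^2=\Omega((\log d)^{1/t})$, which gives the lower bound in
Theorem~\ref{thm:CR}. We do not revisit the algorithms of~\cite{CR,LPY}.

\paragraph{Technique.}
As in~\cite{CR,LPY}, we pass to a communication game for longest prefix
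match. Alice holds a query string and Bob holds a set of strings. The query
has $p$ blocks, and only Bob knows which one matters. The database has $q$
parts, and only Alice knows which one matters. This block and this part form
a smaller instance of the same game.

The obstacle is that Alice's messages are long enough to carry many bits
about every block, so the round elimination lemmas of~\cite{MNSW,SV} cannot
delete them. Chakrabarti and Regev therefore compress her first message, let
Bob reply in advance to every possible compressed message, and then delete
his enlarged reply. The proof in~\cite{LPY}, the only earlier proof of
Theorem~\ref{thm:informal} that we know of, follows this route. It invokes
the minimax theorem twice per round, and tunes $p$ and $q$ in each round to
the message lengths, which change as the argument proceeds. The related
randomized predecessor bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT} also
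uses message compression.

We simply condition on Alice's messages. This makes her input non-uniform,
and we record one number, its entropy deficiency. Two observations then
suffice.
\begin{itemize}
\item For a uniform query, a $b$-bit message of Bob can be replaced by an
independent sample at a cost of $\sqrt{b/q}=2^{-\lambda}$ in success
probability. This is so small that it survives a large bias: if the relevant
block has deficiency $h$, the cost is at most $(h+1)/\lambda$.
\item Passing to a random block divides the deficiency by $p$. So one bit
from Alice, whenever it is sent, is worth at most
$\frac1\lambda(\frac1p+\frac1{p^2}+\cdots)=\frac1{\lambda(p-1)}$ in success
probability. Only the total length of her messages matters, and the same $p$
and $q$ serve in every round.
\end{itemize}

The ingredients are known, and our contribution is this way of combining
them. The input distribution unrolls the self-reductions used
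in~\cite{Ajtai,MNSW,SV,CR}; recursive distributions of this kind appear
explicitly in~\cite{PT}. Replacing a message by an independent sample is the
average encoding argument of~\cite{KNTZ,SV}. Deficiency is the usual
potential in lifting theorems~\cite{RM,GPW}, and Mao, Yang and
Zhang~\cite{MYZ} use its min-entropy version for a round tradeoff in pointer
chasing. Lemma~\ref{lem:bias} is a standard relative of Fano's inequality
(compare~\cite[Lemma 3.14]{FS}). The reduction from longest prefix match is
due to~\cite{CCGL,CR}; in place of their tree of Hamming balls we use the
folklore device of labeling prefixes by random bits. We prove everything we
use, except for Hoeffding's inequality and the textbook facts about entropy
listed below.

\section{Preliminaries}

\paragraph{Approximate nearest neighbor search.}
Let $\dist$ be the Hamming distance. An instance of $\ANNS$ consists of a
query $x\in\{0,1\}^d$ and a database $B\subseteq\{0,1\}^d$ of size $n$. An
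answer $z$ is correct if $z\in B$ and $\dist(x,z)\le\gamma\cdot\dist(x,y)$
for all $y\in B$.

\paragraph{Cell-probe model with limited adaptivity.}
A deterministic $k$-round scheme with $t$ cell-probes stores $B$ in a table
of $s$ cells of $w$ bits each. In each of at most $k$ rounds, the query
algorithm reads a set of cells, chosen as a function of $x$ and the contents
read in earlier rounds. It reads at most $t$ cells in total and then outputs
an answer. A randomized scheme is a distribution over deterministic schemes
that is correct with probability at least $2/3$ on each instance. This covers
both private and public coins. It also covers algorithms that respect the
bounds $k$ and $t$ only on their successful runs, since the other runs can be
cut off.

\paragraph{Notations.}
Logarithms are binary unless a base is shown, and $[q]=\{1,\dots,q\}$. We
write $H$ for entropy, $I$ for mutual information, and $\TV$ for the total
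variation distance between the laws of two random variables. The
\emph{deficiency} of a random string $Z\in[q]^\ell$ is
\[
\Delta(Z)=\ell\log q-H(Z)\ge0 .
\]

\paragraph{Information theory.}
Besides the chain rule, we use two textbook facts~\cite{CT}. If
$Y_1,\dots,Y_q$ are independent, then $\sum_j I(Y_j:M)\le H(M)$. By Pinsker's
inequality, $\E_{y\sim Y_j}\TV\big((M\mid Y_j=y),M\big)\le\sqrt{I(Y_j:M)}$.
Since the square root is concave, independent $Y_1,\dots,Y_q$ and any $b$-bit
random variable $M$ satisfy
\begin{equation}\label{eq:pinsker}
\frac1q\sum_{j\in[q]}\E_{y\sim Y_j}\TV\big((M\mid Y_j=y),\,M\big)
\le\sqrt{b/q}.
\end{equation}
The next lemma transfers such a bound from the uniform distribution to a
biased one.

\begin{lemma}\label{lem:bias}
Let $U$ be uniform on $[q]^\ell$, let $\lambda>0$, and let
$g:[q]^\ell\to[0,1]$ satisfy $\E\, g(U)\le2^{-\lambda}$. Then every random
string $Z\in[q]^\ell$ satisfies $\E\, g(Z)\le(\Delta(Z)+1)/\lambda$.
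\end{lemma}
\begin{proof}
Let $\pi$ be the law of $Z$. By Jensen's inequality, and because
$2^{\lambda u}\le1+2^\lambda u$ for $u\in[0,1]$,
\[
\lambda\,\E\, g(Z)-\Delta(Z)
=\E\log\frac{2^{\lambda g(Z)}}{q^\ell\,\pi(Z)}
\le\log\E\,2^{\lambda g(U)}
\le\log\big(1+2^\lambda\,\E\, g(U)\big)\le1.\qedhere
\]
\end{proof}

\section{Lower Bounds}

\begin{theorem}[Theorem~\ref{thm:informal}, restated]\label{thm:main}
For all $c_1,c_2>0$ there are $c_3>0$ and $d^*$ with the following property.
Let $d\ge d^*$, $(\log n)^{1.01}\le d\le2^{\sqrt{\log n}}$,
$\gamma\ge1+1/\log d$ and $k\ge1$. Every randomized $k$-round scheme for
$\ANNS$ with table size $s\le n^{c_1}$, word size $w\le d^{c_2}$ and $t$
cell-probes satisfies
\[
t>\frac{c_3}{k}(\log_\gamma d)^{1/k}.
\]
\end{theorem}

The theorem covers every fixed $\gamma>1$, as well as ratios that grow with
$d$. The formal statement in~\cite{LPY} assumes $n\le2^{d^{0.99}}$ and
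success probability $7/8$, which imply our assumptions
$(\log n)^{1.01}\le d$ and success probability $2/3$.

Section~\ref{sec:reduction} reduces longest prefix match to $\ANNS$,
Section~\ref{sec:elimination} contains the induction, and
Section~\ref{sec:proof} substitutes the parameters.

\subsection{Reduction from longest prefix match}\label{sec:reduction}

Let $\lcp(x,y)$ be the length of the longest common prefix of $x$ and $y$.

\begin{definition}[longest prefix match]
An instance of $\LPM$ consists of a query $x\in\Sigma^m$ and a database
$B\subseteq\Sigma^m$ of size $n$. The correct answers are the strings
$z\in B$ that maximize $\lcp(x,z)$.
\end{definition}

\begin{lemma}[reduction]\label{lem:reduction}
Let $d,n,\gamma$ be as in Theorem~\ref{thm:main}, let $\Sigma=[n]$, and let
$m=\lceil\frac1{400}\log_\gamma d\rceil$. Then $m\le\log^2d$, and any scheme
for $\ANNS$ gives a scheme for $\LPM$ with the same $s,w,k$ and $t$.
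\end{lemma}
\begin{proof}
Put $\epsilon=\frac{\gamma-1}{\gamma+1}$ and $d_\ell=d/\gamma^{2\ell}$. From
$\gamma\ge1+1/\log d$ we get $m\le\log^2d$ and $\epsilon\ge1/(3\log d)$. For
$0\le\ell<m$ we have $d_\ell\ge d^{0.995}$.

Define a random map $\phi:\Sigma^m\to\{0,1\}^d$ as follows. Independently for
each $r\in[d]$, the $r$-th bit of $\phi(x)$ is a uniformly random Boolean
function of the prefix $(x_{\ell+1}:0\le\ell<m,\ r\le d_\ell)$ of $x$. If
$\lcp(x,y)=\ell<m$, then these prefixes of $x$ and $y$ differ exactly when
$r\le d_\ell$. So $\dist(\phi(x),\phi(y))$ is a sum of
$\lfloor d_\ell\rfloor$ independent fair bits. By Hoeffding's inequality, the
bounds
\[
(1-\epsilon)\,d_\ell/2<\dist(\phi(x),\phi(y))<(1+\epsilon)\,d_\ell/2
\]
fail with probability at most $2e^{-\epsilon^2d_\ell/8}\le e^{-d^{0.994}}$
for large $d$. There are at most $n^{2m}\le e^{d^{0.992}}$ pairs $x\ne y$, so
we can fix a map $\phi$ for which all these bounds hold. It is injective, and
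$\ell=\lcp(x,z)<\lcp(x,y)$ implies
\[
\dist(\phi(x),\phi(z))>(1-\epsilon)\,d_\ell/2
=\gamma(1+\epsilon)\,d_{\ell+1}/2\ge\gamma\cdot\dist(\phi(x),\phi(y)).
\]
Hence if $\phi(z)$ is a correct answer for $(\phi(x),\phi(B))$, then $z$ is a
correct answer for $(x,B)$.
\end{proof}

\subsection{Round elimination for communication protocols}
\label{sec:elimination}

Alice holds the query and Bob holds the database. We let Alice speak one bit
at a time.

\begin{definition}
A deterministic \emph{$(a,b,k)$-protocol} is a rooted tree. At each internal
node, either Alice sends one bit or Bob sends a $b$-bit message. What is sent
is a function of the sender's input, and it selects a child. At a leaf, Alice
outputs a function of her input. Every path from the root has at most $a$
nodes of Alice and at most $k$ nodes of Bob. A randomized protocol is a
distribution over deterministic ones.
\end{definition}

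The following simulation is standard~\cite{MNSW,LPY}.

\begin{proposition}\label{prop:simulation}
A $k$-round scheme with table size $s$, word size $w$ and $t$ cell-probes is
simulated by an $(a,b,k)$-protocol with $a=t(\lceil\log s\rceil+1)+k$ and
$b=tw$.
\end{proposition}
\begin{proof}
In each round Alice sends her addresses, each preceded by a $1$, and then
sends a $0$. Bob returns the contents of these cells, padded to $tw$ bits.
\end{proof}

Fix integers $p,q\ge2$. Let $m_0=1$ and $m_k=p(m_{k-1}+1)$, so that
$m_k\le(2p)^k$. For every query $x\in[q]^{m_k}$ we define a random database
of $q^k$ strings in $[q]^{m_k}$.

\begin{definition}[hard distribution]\label{def:hard}
The distributions $\mathcal D_k(x)$ are defined recursively, with $\mu_k$
denoting the average of $\mathcal D_k(x)$ over all $x\in[q]^{m_k}$. A sample
of $\mathcal D_0(x)$ is $\{y\}$ for a uniform $y\in[q]$. For $k\ge1$, cut $x$
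into $p$ blocks of length $m_{k-1}+1$, choose $i\in[p]$ uniformly, and write
\[
x=\sigma\,j\,x'\,\tau,\qquad\text{where $jx'$ is the $i$-th block and
$j\in[q]$.}
\]
Independently draw $B_j\sim\mathcal D_{k-1}(x')$ and $B_r\sim\mu_{k-1}$ for
all $r\in[q]\setminus\{j\}$. The sample of $\mathcal D_k(x)$ is
\begin{equation}\label{eq:database}
B=\{\sigma\,r\,y\,1^{|\tau|}\ :\ r\in[q],\ y\in B_r\}.
\end{equation}
\end{definition}

For any nonempty sets $B_1,\dots,B_q$ in~\eqref{eq:database}, a correct
answer for $(x,B)$ has the form $\sigma jy1^{|\tau|}$, where $y$ is a correct
answer for $(x',B_j)$.

We will need the next lemma only for a uniform query. Stating it for every
query distribution is what makes the induction work.

\begin{lemma}[main lemma]\label{lem:main}
Let $1\le b<q$ and $\lambda=\frac12\log(q/b)$, and put
\[
F(k,u)=\frac1q+\frac1\lambda\Big(k+\frac{u}{p-1}\Big).
\]
Let $X$ be any random string in $[q]^{m_k}$, and draw
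$B\sim\mathcal D_k(X)$. Then every $(a,b,k)$-protocol finds a longest prefix
match for $(X,B)$ with probability at most $F(k,a+\Delta(X))$.
\end{lemma}
\begin{proof}
We use induction on $a+k$. Note that $F$ is increasing and affine in $u$, so
such bounds can be averaged. By fixing the coins, we may assume that the
protocol is deterministic.

If $k=0$, the output is a function of $X$, while the only correct answer is
uniform in $[q]$ and independent of $X$. So the success probability is at
most $1/q$. Now let $k\ge1$. If the root is a leaf, we let Bob first send a
constant message. This leaves two cases.

\medskip\noindent\textbf{Case 1: Alice speaks first.}
Her bit $Z$ is a function of $X$. Given $Z=z$, the query is
$X_z=(X\mid Z=z)$, the database is drawn from $\mathcal D_k(X_z)$, and the
players run an $(a-1,b,k)$-protocol. By induction they succeed with
probability at most $F(k,a-1+\Delta(X_z))$. The claim follows because
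$\E_z\Delta(X_z)=\Delta(X)+H(Z)\le\Delta(X)+1$.

\medskip\noindent\textbf{Case 2: Bob speaks first.}
Let $i$ and $\sigma$ be as in Definition~\ref{def:hard}, and let
$h=h(i,\sigma)$ be the deficiency of the $i$-th block of $X$, given that the
earlier blocks equal $\sigma$. As $i$ is uniform and independent of $X$, the
chain rule gives $\E_{i,\sigma}\,h=\Delta(X)/p$. So it suffices to condition
on $i$ and $\sigma$, as we do from now on, and to bound the success
probability by $F(k,a+ph)$.

Write $X=\sigma JX'W$, where $JX'$ is the $i$-th block, so that
$\Delta(JX')=h$. By~\eqref{eq:database}, Bob's first message is
$f(B_1,\dots,B_q)$ for a fixed function $f$. Let $Y=(Y_1,\dots,Y_q)$ consist
of independent samples of $\mu_{k-1}$. Given the query and given $B_J=C$, the
tuple $(B_1,\dots,B_q)$ has the law of $Y$ conditioned on $Y_J=C$. The
execution can therefore be generated in the following order.
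\begin{enumerate}
\item Draw $J,X',W$, and then $C\sim\mathcal D_{k-1}(X')$.
\item Draw $M$ from the law of $f(Y)$ conditioned on $Y_J=C$.
\item Draw $(B_1,\dots,B_q)$ from the law of $Y$ conditioned on $Y_J=C$ and
$f(Y)=M$.
\item Form $B$ by~\eqref{eq:database}, and run the subtree below the message
$M$ on $(X,B)$.
\end{enumerate}
In the \emph{modified experiment}, step 2 instead draws $M$ from the
unconditioned law of $f(Y)$, independently of step 1. If the condition in
step 3 then has probability zero, we set every $B_r$ to $C$. In both
experiments, success means that the output is correct for $(X,B)$.

\smallskip\emph{The modification changes the success probability by at most
$(h+1)/\lambda$.}
Only step 2 differs, so the total variation distance between the two
experiments is $\E\, g(JX')$, where
\[
g(jx')=\E_{C\sim\mathcal D_{k-1}(x')}\,
\TV\big((f(Y)\mid Y_j=C),\,f(Y)\big)\in[0,1].
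\]
If $jx'$ is uniform, then $j$ is uniform and $C$ is an independent sample of
$\mu_{k-1}$. By~\eqref{eq:pinsker}, the uniform average of $g$ is thus at
most $\sqrt{b/q}=2^{-\lambda}$. Lemma~\ref{lem:bias} now gives
$\E\, g(JX')\le(h+1)/\lambda$.

\smallskip\emph{The modified experiment succeeds with probability at most
$F(k-1,a+h)$.}
Condition on $J=j$ and on the value of $M$. Since $M$ is independent of
step~1, the string $X'$ is distributed as $X'_j=(X'\mid J=j)$, and still
$C\sim\mathcal D_{k-1}(X')$. Give $X'$ to Alice and $C$ to Bob. Alice can
sample $W$ by herself, because $W$ is independent of $C$ given $J$ and $X'$.
Bob can perform step~3 by himself, because it involves only $j$, $M$ and $C$.
They then perform step~4, and Alice outputs the $m_{k-1}$ symbols of the
result that follow position $|\sigma|+1$. This is a randomized
$(a,b,k-1)$-protocol. As $B_j=C$, it is correct for $(X',C)$ whenever the
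experiment succeeds. By induction, this has probability at most
$F(k-1,a+\Delta(X'_j))$. We average over $M$ and $j$, using
$\E_j\Delta(X'_j)=\Delta(JX')-\Delta(J)\le h$.

\smallskip
Altogether, the success probability is at most
$F(k-1,a+h)+(h+1)/\lambda=F(k,a+ph)$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:proof}

\begin{theorem}[communication lower bound for $\mathsf{LPM}$]\label{thm:lpm}
Let $k,b\ge1$, $m\ge6^k$, $|\Sigma|\ge n$ and $\log n\ge30k(k+\log b)$. If a
randomized $(a,b,k)$-protocol solves every instance of $\LPM$ with
probability at least $2/3$, then
\[
a>\frac{m^{1/k}\log n}{54k}.
\]
\end{theorem}
\begin{proof}
Take $p=\lfloor m^{1/k}/3\rfloor\ge2$ and $q=\lfloor n^{1/k}\rfloor$, so that
$m_k<m$ and $q^k\le n$. We may assume $[n]\subseteq\Sigma$. The protocol also
solves the instances $(x,B)$ of Definition~\ref{def:hard}, by padding. Bob
lists all of $B$, with repetitions, as $y_1,\dots,y_n$, and extends each
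$y_r$ to length $m$ by copies of the symbol $r$. Alice extends $x$ by $1$'s.
The new database has $n$ distinct strings, and the first $m_k$ symbols of a
correct answer form a correct answer for $(x,B)$.

The assumption on $n$ gives $q\ge2^{29}$ and
\[
\lambda=\frac12\log\frac qb\ge\frac12\Big(\frac{\log n}k-1-\log b\Big)
\ge\frac{\log n}{3k}\ge10k.
\]
Lemma~\ref{lem:main} with a uniform query, for which $\Delta(X)=0$, yields
\[
\frac23\le\frac1q+\frac k\lambda+\frac a{\lambda(p-1)}
\le\frac16+\frac{3ka}{(p-1)\log n}.
\]
Thus $a\ge(p-1)\log n/(6k)$, and $p-1\ge(p+1)/3>m^{1/k}/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil\frac1{400}\log_\gamma d\rceil$. Since
$m^{1/k}\ge\frac1{400}(\log_\gamma d)^{1/k}$, it suffices to show that
\begin{equation}\label{eq:goal}
t>\frac{m^{1/k}}{54(c_1+1)k}.
\end{equation}
We have $t\ge1$, since an algorithm that reads nothing cannot succeed with
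probability $2/3$ on each of two disjoint databases. So~\eqref{eq:goal} holds
if $m<6^k$. It also holds if $t>m$.

In the remaining case, both $6^k$ and $t$ are at most
$m\le\log^2d\le\log n$. For large $d$, Lemma~\ref{lem:reduction} and
Proposition~\ref{prop:simulation} give an $(a,b,k)$-protocol for $\LPM$, with
$\Sigma=[n]$, such that
\[
a\le(c_1+1)\,t\log n,\qquad k\le\log\log n,\qquad
\log b\le\log\log n+c_2\sqrt{\log n}.
\]
Hence $\log n\ge30k(k+\log b)$ once $d$, and with it $n$, is large enough.
Theorem~\ref{thm:lpm} now gives~\eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ajtai} M.~Ajtai. A lower bound for finding predecessors in Yao's
cell probe model. \emph{Combinatorica}, 8(3):235--247, 1988.

\bibitem{CCGL} A.~Chakrabarti, B.~Chazelle, B.~Gum, and A.~Lvov. A lower
bound on the complexity of approximate nearest-neighbor searching on the
Hamming cube. In \emph{STOC}, 1999.

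\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal randomised cell probe
lower bound for approximate nearest neighbour searching. In \emph{FOCS},
2004. ECCC TR03-070.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information
Theory}. Wiley, second edition, 2006.

\bibitem{FS} V.~Feldman and T.~Steinke. Calibrating noise to variance in
adaptive data analysis. In \emph{COLT}, 2018. arXiv:1712.07196.

\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication
lifting for BPP. In \emph{FOCS}, 2017.

\bibitem{IM} P.~Indyk and R.~Motwani. Approximate nearest neighbors: towards
removing the curse of dimensionality. In \emph{STOC}, 1998.

\bibitem{KNTZ} H.~Klauck, A.~Nayak, A.~Ta-Shma, and D.~Zuckerman. Interaction
in quantum communication and the complexity of set disjointness. In
\emph{STOC}, 2001.

\bibitem{KOR} E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani. Efficient search
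for approximate nearest neighbor in high dimensional spaces. \emph{SIAM J.
Comput.}, 30(2):457--474, 2000.

\bibitem{LPY} M.~Liu, X.~Pan, and Y.~Yin. Randomized approximate nearest
neighbor search with limited adaptivity. arXiv:1602.04421, 2016.

\bibitem{MYZ} X.~Mao, G.~Yang, and J.~Zhang. Gadgetless lifting beats round
elimination: improved lower bounds for pointer chasing. arXiv:2411.10996,
2024.

\bibitem{MNSW} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data
structures and asymmetric communication complexity. \emph{J. Comput. Syst.
Sci.}, 57(1):37--49, 1998.

\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Time-space trade-offs for
predecessor search. In \emph{STOC}, 2006. arXiv:cs/0603043.

\bibitem{RM} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3):403--435, 1999.

\bibitem{SV} P.~Sen and S.~Venkatesh. Lower bounds for predecessor searching
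in the cell probe model. \emph{J. Comput. Syst. Sci.}, 74(3):364--385, 2008.
arXiv:cs/0309033.

\bibitem{Yao} A.~C.-C. Yao. Should tables be sorted? \emph{J. ACM},
28(3):615--628, 1981.

\end{thebibliography}
\end{document}
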